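\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\graph}{graph}

\title{Solvability and complexity of high order Bellman equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize the high order Bellman equations with Z-tensors, nonnegative right hand sides and a compact policy set that have exactly one positive solution: every tensor must be a strong M-tensor, and some policy must satisfy a reachability condition. We also classify all nonnegative solutions. This removes the finiteness, diagonal dominance and positivity hypotheses from a theorem of Azimzadeh and Bayraktar and answers their question on infinite policy sets. We settle their second question by showing that greedy policy iteration is monotone. It converges globally and superlinearly, and for a fixed dominance margin and positive right hand sides it takes weakly polynomially many steps. In contrast with the matrix case, no strongly polynomial bound holds. For finitely many weakly chained diagonally dominant tensors, we compute the solution in polynomial time. For general strong M-tensors, this task is PosSLP-hard.
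\end{abstract}

\section{Introduction}

This paper concerns the \emph{high order Bellman equation}
\begin{equation}\label{eq:bellman}
\Phi(u):=\min_{P\in\cP}\left\{A(P)u^{m-1}-b(P)\right\}=0
\end{equation}
of Azimzadeh and Bayraktar \cite{AB}. Here $m\ge2$, $A(P)$ is a real tensor of order $m$ and dimension $n$, $b(P)\in\R^n$, the minimum is coordinatewise, and
\[
(Au^{m-1})_i=\sum_{i_2,\ldots,i_m}a_{ii_2\cdots i_m}u_{i_2}\cdots u_{i_m}.
\]
The policy set is a product $\cP=\cP_1\times\cdots\times\cP_n$, and row $i$ of $A(P)$ and $b(P)$ depends only on the \emph{action} $P_i$. The case $m=2$ is the dynamic programming equation of a Markov decision process (MDP). The case $m=3$ arises in stochastic control when a control is eliminated before discretizing. We assume throughout that
\begin{enumerate}[label=(H\arabic*)]
\item each $A(P)$ is a Z-tensor and each $b(P)$ is nonnegative;
\item $\cP$ is nonempty and compact, and $A$ and $b$ are continuous.
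\end{enumerate}

Our first goal is to decide exactly when \eqref{eq:bellman} has a unique positive solution. Call a policy $P$ \emph{chained} if, in the directed graph of $A(P)$, every row reaches a row $i$ with $b_i(P)>0$ (see Section~\ref{sec:prelim} for terminology).

\begin{theorem}\label{thm:main}
The following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item Equation \eqref{eq:bellman} has exactly one positive solution.
\item Every $A(P)$ is a strong M-tensor, and some policy is chained.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:main}
Suppose every $b(P)$ is positive. Then \eqref{eq:bellman} has a positive solution if and only if every $A(P)$ is a strong M-tensor, and the solution is then unique.
\end{corollary}

Weakly chained diagonally dominant (w.c.d.d.) M-tensors are strong M-tensors, so these statements contain the following one.

\begin{proposition}[{\cite[Section 5]{AB}}]
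Suppose every $b(P)$ is positive. If every $A(P)$ is a strictly diagonally dominant M-tensor, or if $\cP$ is finite and every $A(P)$ is a w.c.d.d.\ M-tensor, then \eqref{eq:bellman} has exactly one positive solution.
\end{proposition}

Two questions are left open in \cite[Sections 5.1 and 5.2]{AB}: whether $\cP$ has to be finite in the w.c.d.d.\ case, and whether some pivot rule makes policy iteration monotone when $m>2$. Corollary~\ref{cor:main} answers the first. In the absence of monotonicity, the algorithm of \cite{AB} is justified by the fact that it eventually tries every policy.

Our second goal is to replace this exhaustive search by efficient methods, and to find their limits.
\begin{itemize}
\item Whenever Theorem~\ref{thm:main}(i) holds, greedy policy iteration is monotone, which answers the second question. It converges globally at an explicit rate and locally superlinearly. The same holds if each tensor equation is replaced by a single linear system (Theorem~\ref{thm:pi}).
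\item With $N$ actions in total, policy iteration stops after $O(NH\log H)$ steps. For positive $b$, one can take $H=2\delta^{-1}(1+\log(\kappa/\delta))$, where $\delta$ is a dominance margin and $\kappa$ is the spread of $b$ (Corollary~\ref{cor:kappa}). For matrices, $\kappa$ is unnecessary \cite{Ye,HMZ,Sch}. For $m=3$ it cannot be omitted: $\exp(\Omega(\sqrt n))$ steps may be needed even when $\delta=1/2$ (Theorem~\ref{thm:lower}).
\item For finitely many w.c.d.d.\ M-tensors, the solution can be approximated in polynomial time (Theorem~\ref{thm:poly}). The same statement for strong M-tensors would put PosSLP in P (Theorem~\ref{thm:posslp}).
\end{itemize}

For $m=2$, existence, uniqueness and superlinear convergence are proved in \cite{BMZ}, and the interpretation of policy iteration as Newton's method goes back to \cite{PB}. For a single tensor, Ding and Wei \cite{DW} treat positive $b$, Guo \cite{Guo} computes the extremal solutions for nonnegative $b$, and Li, Xu and Guan \cite{LXG} study Newton's method. After homogenization, the existence of a positive solution becomes a question about positive eigenvectors. Criteria for these are given by Hu and Qi \cite{HQ} for one tensor and by Lins \cite{Lins} for multiplicatively convex maps. Theorem~\ref{thm:main} is related to those criteria, but its conditions concern individual policies and its proof is direct.

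The logarithmic coordinates we use, and their link with entropy, appear in the work of Friedland and Gaubert \cite{FG1}. Convex programming is applied to tensor eigenproblems in \cite{FG2} and to posynomial systems in \cite{AABG}; see \cite{ESY} for polynomial time algorithms for a different class of polynomial Bellman equations. Our termination bound adapts the action elimination argument of \cite{Ye,HMZ,Sch,AG}. That argument assumes a contraction, which we replace by the estimate in Lemma~\ref{lem:lyap}. Theorem~\ref{thm:lower} is a reduction from a recent construction of Zhong and Ye \cite{ZY}.

Section~\ref{sec:prelim} collects background and a comparison principle. Section~\ref{sec:exist} proves Theorem~\ref{thm:main} and describes the nonnegative solutions. Algorithms are treated in Section~\ref{sec:pi} and lower bounds in Section~\ref{sec:lower}. Section~\ref{sec:app} returns to the control problem of \cite{AB}.

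\section{Preliminaries}\label{sec:prelim}

Vector inequalities are coordinatewise, and $v>0$ means that all entries are positive. We write $\one$ for the vector of ones, $v^{[\alpha]}$ for the coordinatewise power, and $\|\cdot\|$ for the maximum norm and the matrix norm it induces.

\begin{definition}
A \emph{Z-tensor} has nonpositive off-diagonal entries. It is an \emph{M-tensor} (resp.\ \emph{strong M-tensor}) if it equals $sI-B$ with $B\ge0$ and $s\ge\rho(B)$ (resp.\ $s>\rho(B)$). Here $\rho(B)$ is the largest $|\lambda|$ such that $Bx^{m-1}=\lambda x^{[m-1]}$ for some complex $x\ne0$.
\end{definition}

\begin{definition}[\cite{AB}]
The graph of a tensor $A$ has an edge $i\to j$ if $a_{ii_2\cdots i_m}\neq0$ for some $(i_2,\ldots,i_m)$ containing $j$. A row \emph{reaches} a set if it lies in that set or has a walk to it. The tensor is \emph{weakly diagonally dominant} if
\[
|a_{i\cdots i}|\ge\sum_{(i_2,\ldots,i_m)\ne(i,\ldots,i)}|a_{ii_2\cdots i_m}|\qquad\text{for all }i.
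\]
It is \emph{w.c.d.d.} if, in addition, every row reaches a row where this inequality is strict.
\end{definition}

We rely on two known facts.

\begin{proposition}[{\cite[Theorem 3]{DQW}}]\label{prop:semi}
A Z-tensor $A$ is a strong M-tensor if and only if $Az^{m-1}>0$ for some $z>0$.
\end{proposition}

\begin{proposition}[{\cite[Theorem 1]{AB}}]\label{prop:wcdd}
A weakly diagonally dominant Z-tensor with nonnegative diagonal is a strong M-tensor if and only if it is w.c.d.d.
\end{proposition}

\begin{lemma}\label{lem:reach}
Let $A$ be a Z-tensor and let $w>0$ satisfy $Aw^{m-1}\ge0$. Then $A$ is a strong M-tensor if and only if every row reaches $\supp(Aw^{m-1})$.
\end{lemma}

\begin{proof}
The Z-tensor with entries $a_{ii_2\cdots i_m}w_{i_2}\cdots w_{i_m}$ has the same graph as $A$ and has row sums $Aw^{m-1}\ge0$. By Proposition~\ref{prop:semi}, it is a strong M-tensor exactly when $A$ is. Apply Proposition~\ref{prop:wcdd} to it.
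\end{proof}

\begin{lemma}[Comparison]\label{lem:comp}
Let $A$ be a strong M-tensor and $b\ge0$. If $v\ge0$, $w>0$ and $Av^{m-1}\le b\le Aw^{m-1}$, then $v\le w$.
\end{lemma}

\begin{proof}
Suppose $t=\max_iv_i/w_i>1$, and let $S=\{i:v_i=tw_i\}$. For $i\in S$, the signs of the off-diagonal entries give
\[
t^{m-1}(Aw^{m-1})_i\le(Av^{m-1})_i\le b_i\le(Aw^{m-1})_i.
\]
Since $b_i\ge0$, all four quantities vanish. Equality in the first step forces $i_2,\ldots,i_m\in S$ whenever $a_{ii_2\cdots i_m}\ne0$. Thus no edge leaves $S$, and $S$ is disjoint from $\supp(Aw^{m-1})$. This contradicts Lemma~\ref{lem:reach}.
\end{proof}

For each $u$, the product structure and (H2) provide a single policy attaining the minimum in all rows of $\Phi(u)$. We call it \emph{greedy} at $u$. Identifying $P$ with $(A(P),b(P))$, we may regard $\cP$ as a compact subset of a Euclidean space. A vector $u\ge0$ is a \emph{subsolution} if $\Phi(u)\le0$ and a \emph{supersolution} if $\Phi(u)\ge0$. If all $A(P)$ are strong M-tensors, then every subsolution $v$ lies below every positive supersolution: apply Lemma~\ref{lem:comp} to a policy greedy at $v$.

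\section{Existence and uniqueness}\label{sec:exist}

\subsection{Proof of Theorem \ref{thm:main}}

We begin with three lemmas.

\begin{lemma}\label{lem:perron}
Let $v$ be a subsolution. If the set of subsolutions is bounded, or if $v\le w$ for some supersolution $w$, then \eqref{eq:bellman} has a solution $u\ge v$.
\end{lemma}

\begin{proof}
Let $s>0$ exceed all diagonal entries of all $A(P)$, and define
\[
F(u)^{[m-1]}=s^{-1}\max_P\left\{(sI-A(P))u^{m-1}+b(P)\right\}=u^{[m-1]}-s^{-1}\Phi(u).
\]
The map $F$ is continuous and nondecreasing on nonnegative vectors. Subsolutions are characterized by $u\le F(u)$, and supersolutions by $u\ge F(u)$. Hence $(F^k(v))_k$ is a nondecreasing sequence of subsolutions. It is bounded under either hypothesis, and its limit is a solution.
\end{proof}

The next lemma is the step that makes finiteness of $\cP$ unnecessary.

\begin{lemma}\label{lem:uniform}
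If every $A(P)$ is a strong M-tensor, then $\min_PA(P)z^{m-1}=\one$ for some $z>0$.
\end{lemma}

\begin{proof}
Consider \eqref{eq:bellman} with $b\equiv\one$. For each $P$, Proposition~\ref{prop:semi} gives $z_P>0$ with $A(P)z_P^{m-1}>\one$. This inequality persists for policies near $P$. By compactness, there is a finite set $Z$ of positive vectors such that each policy $Q$ satisfies $A(Q)w^{m-1}\ge\one$ for some $w\in Z$.

If $v$ is a subsolution and $Q$ is greedy at $v$, then Lemma~\ref{lem:comp} gives $v\le w$ for this $w$. The subsolutions are therefore bounded. Since $0$ is one of them, Lemma~\ref{lem:perron} gives a solution $z\ge0$. It is positive because $(A(P)z^{m-1})_i\le0$ whenever $z_i=0$.
\end{proof}

\begin{lemma}\label{lem:sub}
Let $P$ be chained, and put $A=A(P)$ and $b=b(P)$. Choose $C\ge1$ such that $a_{i\cdots i}\le C|c|$ whenever $c\ne0$ is $b_i$ or an off-diagonal entry in row $i$. Then $Av^{m-1}\le b$ for some $v\ge C^{-m^n}\one$.
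\end{lemma}

\begin{proof}
Let $d_i\in\{0,\ldots,n-1\}$ be the distance from $i$ to $\supp b$. Set
\[
v_i=C^{-\varphi_i},\qquad\varphi_i=m^n-m^{n-1-d_i}\ge1.
\]
If $d_i=0$, then $(Av^{m-1})_i\le a_{i\cdots i}v_i^{m-1}\le b_i$. Otherwise, some entry $a_{ii_2\cdots i_m}<0$ has an index at distance $d_i-1$. For this entry,
\[
(m-1)\varphi_i-\sum_{k=2}^m\varphi_{i_k}\ge m^{n-d_i}-(m-1)m^{n-1-d_i}\ge1.
\]
Thus $a_{i\cdots i}v_i^{m-1}\le|a_{ii_2\cdots i_m}|v_{i_2}\cdots v_{i_m}$, and so $(Av^{m-1})_i\le0$.
\end{proof}

\begin{proof}[Proof that (ii) implies (i)]
Lemma~\ref{lem:sub} gives a positive subsolution $v$. A large multiple of the vector in Lemma~\ref{lem:uniform} is a supersolution above $v$. Lemma~\ref{lem:perron} then gives a positive solution, which is unique by comparison.
\end{proof}

\begin{proof}[Proof that (i) implies (ii)]
Let $u$ be the positive solution, so that $A(P)u^{m-1}\ge b(P)\ge0$ for all $P$. Suppose some $A(P)$ is not a strong M-tensor. By Lemma~\ref{lem:reach}, the set $S$ of rows that do not reach $\supp(A(P)u^{m-1})$ in $\graph A(P)$ is nonempty. No edge leaves $S$.

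Let $v$ equal $2u$ on $S$ and $u$ elsewhere. For $i\in S$, we have $(A(P)v^{m-1})_i=2^{m-1}(A(P)u^{m-1})_i=0$, so $\Phi(v)_i\le0$. For $i\notin S$, we have $\Phi(v)_i\le\Phi(u)_i=0$ because $v\ge u$ and $v_i=u_i$. Hence $v$ is a subsolution below the supersolution $2u$. Lemma~\ref{lem:perron} produces a second positive solution, a contradiction.

So all $A(P)$ are strong M-tensors. A policy $Q$ greedy at $u$ satisfies $A(Q)u^{m-1}=b(Q)$ and is chained by Lemma~\ref{lem:reach}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
All policies are chained. A positive solution satisfies $A(P)u^{m-1}>0$ for all $P$, so Proposition~\ref{prop:semi} gives necessity. The rest is Theorem~\ref{thm:main}.
\end{proof}

\begin{rem}
Compactness and the sign of $b$ are both needed. For $n=1$, $A(P)=P\in(0,1]$ and $b=1$, the infimum in \eqref{eq:bellman} is always $-1$. The system $u_1^2-3u_1u_2=-2$, $u_2^2=1$ has a strong M-tensor and two positive solutions.
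\end{rem}

\subsection{Nonnegative solutions}

A chained policy exists if and only if every row reaches $\bigcup_P\supp b(P)$ in the union of the graphs of the $A(P)$. Indeed, in each row one can choose an action that begins a shortest walk, or that makes $b_i$ positive.

The \emph{restriction} of \eqref{eq:bellman} to a set $S$ of rows keeps only the entries all of whose indices lie in $S$. Call $S$ \emph{admissible} if
\begin{enumerate}[label=(S\arabic*)]
\item for all $i\notin S$ and all $P$, we have $b_i(P)=0$ and $a_{ii_2\cdots i_m}(P)=0$ whenever $i_2,\ldots,i_m\in S$;
\item $S$ is empty or the restriction to $S$ has a chained policy.
\end{enumerate}

\begin{theorem}\label{thm:nonneg}
Suppose every $A(P)$ is a strong M-tensor. Then $u\mapsto\supp u$ is an order isomorphism from the nonnegative solutions of \eqref{eq:bellman} onto the admissible sets. In particular, the number of such solutions depends only on which entries vanish.
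\end{theorem}

\begin{proof}
Let $u\ge0$ have support $S$. For $i\notin S$, all terms of $(A(P)u^{m-1}-b(P))_i$ are nonpositive. Hence $\Phi(u)$ vanishes outside $S$ exactly when (S1) holds. On $S$, the equation is its restriction to $S$, whose tensors are strong M-tensors by Proposition~\ref{prop:semi}. By Theorem~\ref{thm:main}, the restriction has exactly one positive solution if (S2) holds. If it has any positive solution, that solution is unique by comparison, so (S2) holds. Finally, if two solutions satisfy $\supp u\subseteq\supp w$, then comparison on $\supp w$ gives $u\le w$.
\end{proof}

\begin{rem}
Starting from $\emptyset$ and adding rows that violate (S1) preserves (S2), and ends at the smallest admissible set. The largest set satisfying (S2) is found from $\{1,\ldots,n\}$ by repeatedly deleting the rows that fail the reachability test in the current restriction. It satisfies (S1), since a violating row could be added to it. The nonnegative solution is unique exactly when these two sets agree. For finite $\cP$, this is a polynomial time test.
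\end{rem}

By restricting to a support, the algorithms below apply to every nonnegative solution.

\section{Policy iteration}\label{sec:pi}

In this section, condition (ii) of Theorem~\ref{thm:main} holds and $u^*$ is the positive solution. Let $D$ be the diagonal matrix with entries $s_i=\max_Pa_{i\cdots i}(P)>0$. Fix $z>0$ and $\delta\in(0,1]$ such that
\begin{equation}\label{eq:margin}
A(P)z^{m-1}\ge\delta Dz^{[m-1]}\ge b(P)\qquad\text{for all }P.
\end{equation}
Such a pair exists by Lemma~\ref{lem:uniform}. For strictly diagonally dominant tensors, $z$ can be a multiple of $\one$. Comparison gives $u^*\le z$.

\subsection{Logarithmic coordinates}

Put $x_i=(m-1)\log(u_i/z_i)$, and let $x^*$ correspond to $u^*$. For $\tau=(i_2,\ldots,i_m)$, write $x_\tau=(x_{i_2}+\cdots+x_{i_m})/(m-1)$ and
\[
c_i(P)=\frac{b_i(P)}{s_iz_i^{m-1}},\qquad
\omega_{i\tau}(P)=\frac{\bigl(s_i1_{\{\tau=(i,\ldots,i)\}}-a_{i\tau}(P)\bigr)z_{i_2}\cdots z_{i_m}}{s_iz_i^{m-1}}.
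\]
These numbers are nonnegative, and \eqref{eq:margin} says that $c_i\le\delta$ and $\sum_\tau\omega_{i\tau}\le1-\delta$. Define
\[
T_P(x)_i=\log\Bigl(c_i(P)+\sum_\tau\omega_{i\tau}(P)e^{x_\tau}\Bigr),\qquad T=\max_PT_P.
\]
Then
\[
(A(P)u^{m-1}-b(P))_i=s_iz_i^{m-1}\bigl(e^{x_i}-e^{T_P(x)_i}\bigr).
\]
Thus positive subsolutions correspond to $x\le T(x)$, and greedy policies to $T_P(x)=T(x)$.

A row of $T_P$ may be identically $-\infty$, but not if $P$ is greedy at a positive subsolution. When $T_P$ is finite, it is smooth, nondecreasing and convex. Its Jacobian $J_P(x)$ is therefore nonnegative, and
\begin{equation}\label{eq:convex}
T_P(x')\ge T_P(x)+J_P(x)(x'-x).
\end{equation}

Fix a positive subsolution $u_{(0)}$, for instance the one from Lemma~\ref{lem:sub}, and set
\begin{equation}\label{eq:H}
R=\|x_{(0)}\|,\qquad H=2(1+R)/\delta.
\end{equation}
The rows of $J_P(x)$ can sum to one, so $T_P$ need not be a contraction. The following estimate takes the place of that property.

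\begin{lemma}\label{lem:lyap}
Let $T_P$ be finite, $J=J_P(x)$ and $h=\one-x$. Then
\begin{equation}\label{eq:lyap}
(I-J)h\ge T_P(x)-x+\tfrac\delta2\one.
\end{equation}
If $-R\one\le x\le0$ and $T_P(x)\ge x$, then $(I-J)^{-1}=\sum_{j\ge0}J^j$ exists and has norm at most $H$. If instead $T_P(x)\ge x-\frac\delta4\one$, the same holds with $2H$.
\end{lemma}

\begin{proof}
Fix $i$ and let $t=T_P(x)_i$. The weights $q_0=c_ie^{-t}$ and $q_\tau=\omega_{i\tau}e^{x_\tau-t}$ sum to one, and $(Jh)_i=\sum_\tau q_\tau(1-x_\tau)$. By Jensen's inequality,
\begin{align*}
t-1+(Jh)_i&=q_0(t-1)+\sum_\tau q_\tau(t-x_\tau)\\
&\le\log\Bigl(c_ie^{-1}+\sum_\tau\omega_{i\tau}\Bigr)
\le\log\bigl(1-(1-e^{-1})\delta\bigr)\le-\delta/2.
\end{align*}
This is \eqref{eq:lyap}. Under the further hypotheses, $\one\le h\le(1+R)\one$ and $(I-J)h\ge\eta\one$, with $\eta=\delta/2$ or $\eta=\delta/4$ respectively. Hence $J$ has spectral radius less than one, and $(I-J)^{-1}\one\le h/\eta$.
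\end{proof}

\subsection{Convergence and termination}

We consider two variants of policy iteration. For $k=1,2,\ldots$, stop if $\Phi(u_{(k-1)})=0$. Otherwise choose any policy $P^k$ greedy at $u_{(k-1)}$ and proceed as follows.
\begin{description}
\item[Exact variant.] Let $u_{(k)}$ be the positive solution of $A(P^k)u^{m-1}=b(P^k)$.
\item[Newton variant.] With $x=x_{(k-1)}$, let $x_{(k)}$ be
\begin{equation}\label{eq:newton}
\hat x=x+(I-J_{P^k}(x))^{-1}(T(x)-x).
\end{equation}
\end{description}
Changing $z$ only translates $x$, so neither variant needs to know $z$ or $\delta$. The exact variant uses the locally optimal pivot rule of \cite[Section 5.3]{AB}, without its fallback to other policies. Write
\[
E_k=\|x^*-x_{(k)}\|=(m-1)\max_i|\log(u_i^*/u_{(k),i})|.
\]

\begin{theorem}\label{thm:pi}
Both variants are well defined, and $u_{(0)}\le u_{(1)}\le\cdots\le u^*$. Moreover:
\begin{enumerate}[label=(\roman*)]
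\item $E_0\le R$, and $E_k\le(1+R)(1-1/H)^{k-j}E_j$ for $k\ge j$.
\item If the algorithm does not stop, then $E_k=o(E_{k-1})$. If also $\cP$ is finite, then $E_k=O(E_{k-1}^2)$.
\item If $N=\sum_i|\cP_i|$ is finite, the exact variant finds $u^*$ after at most
\[
1+(N-n)\bigl(1+\lfloor2H\log H\rfloor\bigr)
\]
policy evaluations.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of monotonicity]
Suppose inductively that $x=x_{(k-1)}\ge x_{(0)}$ corresponds to a subsolution. By comparison, $-R\one\le x\le x^*\le0$. Put $P=P^k$ and $J=J_P(x)$. Since $T_P(x)=T(x)\ge x$, Lemma~\ref{lem:lyap} shows that $\hat x$ is defined and that $\hat x\ge T(x)$. By \eqref{eq:convex},
\[
T_P(\hat x)\ge T(x)+J(\hat x-x)=\hat x.
\]
So $\hat x$ gives a positive subsolution of $A(P)u^{m-1}=b(P)$, an equation for which $z$ is a supersolution. By Lemmas~\ref{lem:comp} and~\ref{lem:perron}, this equation has exactly one positive solution, and it dominates that subsolution. In either variant, $u_{(k)}$ is therefore a subsolution of \eqref{eq:bellman}, and
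\begin{equation}\label{eq:sandwich}
x_{(k-1)}\le T(x_{(k-1)})\le\hat x\le x_{(k)}\le x^*.
\end{equation}
\end{proof}

\begin{proof}[Proof of (i)]
Let $Q$ be greedy at $u^*$, and put $J^*=J_Q(x^*)$ and $y_{(k)}=x^*-x_{(k)}\ge0$. By \eqref{eq:convex},
\begin{equation}\label{eq:tangent}
T(x_{(k-1)})\ge T_Q(x_{(k-1)})\ge x^*-J^*y_{(k-1)}.
\end{equation}
With \eqref{eq:sandwich}, this gives $y_{(k)}\le J^*y_{(k-1)}$. The vector $h=\one-x^*$ lies between $\one$ and $(1+R)\one$, and \eqref{eq:lyap} gives
\[
J^*h\le h-\tfrac\delta2\one\le(1-1/H)h.
\]
Since $y_{(j)}\le E_jh$, we obtain $y_{(k)}\le(1-1/H)^{k-j}E_jh$.
\end{proof}

\begin{proof}[Proof of (ii)]
Write $x=x_{(k-1)}$, $y=y_{(k-1)}$ and $J=J_{P^k}(x)$. For any $Q$ greedy at $u^*$, \eqref{eq:newton} and \eqref{eq:tangent} give
\[
(I-J)(x^*-\hat x)=x^*-T(x)-Jy\le(J_Q(x^*)-J)y.
\]
By Lemma~\ref{lem:lyap} and \eqref{eq:sandwich},
\begin{equation}\label{eq:super}
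E_k\le H\,\|J_Q(x^*)-J_{P^k}(x_{(k-1)})\|\,E_{k-1}.
\end{equation}
Every subsequence of $(P^k)$ has a further subsequence converging to some $Q$. As $u_{(k)}\to u^*$, this $Q$ is greedy at $u^*$. The norm in \eqref{eq:super} tends to zero along that further subsequence, and hence $E_k/E_{k-1}\to0$. If $\cP$ is finite, then $P^k$ is itself greedy at $u^*$ for large $k$. Take $Q=P^k$ in \eqref{eq:super} and use the smoothness of $J_Q$.
\end{proof}

\begin{proof}[Proof of (iii)]
Let $\Delta(P)=x^*-T_P(x^*)\ge0$, whose $i$-th entry depends only on $P_i$. We claim that, for $j\ge1$,
\begin{equation}\label{eq:gap}
\|\Delta(P^j)\|\le E_j\le2H\|\Delta(P^j)\|.
\end{equation}
Put $P=P^j$ and $\Delta=\Delta(P)$. The first inequality follows from $T_P(x^*)\ge T_P(x_{(j)})=x_{(j)}$. For the second, \eqref{eq:convex} at $x^*$ gives $(I-J_P(x^*))y_{(j)}\le\Delta$. If $\|\Delta\|\le\delta/4$, Lemma~\ref{lem:lyap} yields $E_j\le2H\|\Delta\|$. If $\|\Delta\|>\delta/4$, then $E_j\le R\le4R\|\Delta\|/\delta\le2H\|\Delta\|$. This proves the claim.

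Suppose $E_j>0$, and choose $i$ with $\Delta_i=\|\Delta\|>0$. Let $\ell=1+\lfloor2H\log H\rfloor$. If $P_i^k=P_i^j$ for some $k\ge j+\ell$, then (i), \eqref{eq:gap} and $2(1+R)\le H$ give
\[
\|\Delta\|\le\|\Delta(P^k)\|\le E_k\le H^2e^{-\ell/H}\|\Delta\|<\|\Delta\|,
\]
which is impossible. So each of the steps $j=1,1+\ell,1+2\ell,\ldots$ with $E_j>0$ uses an action that has $\Delta_i>0$ and is absent from step $j+\ell$ onward. These actions are distinct. Every row has an action with $\Delta_i=0$, so there are at most $N-n$ such steps.
\end{proof}

\begin{corollary}\label{cor:kappa}
Suppose $z$ and $\delta$ satisfy the first inequality in \eqref{eq:margin}, and $\bar c_i=\max_Pc_i(P)>0$ for all $i$. Let $\kappa=\max_i\bar c_i/\min_i\bar c_i$. For the starting vector $u_{(0)}=(D^{-1}\max_Pb(P))^{[1/(m-1)]}$, or after one step from any other positive subsolution, Theorem~\ref{thm:pi} holds with
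\[
R=\log(\kappa/\delta),\qquad H=2\delta^{-1}\bigl(1+\log(\kappa/\delta)\bigr).
\]
\end{corollary}

\begin{proof}
Rescale $z$ so that $\max_i\bar c_i=\delta$, which gives \eqref{eq:margin}. For every $x$, we have $T(x)_i\ge\log\bar c_i\ge-\log(\kappa/\delta)$. The stated vector has coordinates $\log\bar c_i$, so it is a subsolution. For other starting vectors, use \eqref{eq:sandwich}. The proof of Theorem~\ref{thm:pi} uses only that $R\ge\|x_{(0)}\|$.
\end{proof}

For fixed $\delta$, the number of steps is thus $O(N\log\kappa\log\log\kappa)$ as $\kappa\to\infty$, uniformly in $m$.

\subsection{A polynomial time algorithm}

For w.c.d.d.\ tensors, $H$ may be exponentially large, but it has polynomially many bits. This suffices for the ellipsoid method. The input below lists the nonzero entries for each row and each action. Its bit length $L$ is at least $m$ and at least $n$.

\begin{theorem}\label{thm:poly}
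Suppose $\cP$ is finite, the data are rational, every $A(P)$ is a w.c.d.d.\ M-tensor, and some policy is chained. For $\varepsilon\in(0,1)$, all the numbers $\log u_i^*$ can be computed to within $\varepsilon$ in time polynomial in $L$ and $\log(1/\varepsilon)$.
\end{theorem}

\begin{proof}
After clearing denominators, the data are integers bounded in modulus by $C=2^{O(L)}$. We first bound $H$. Define matrices $\hat A(P)$ by $(\hat A(P)y)_i=\sum_\tau a_{i\tau}(P)y_\tau$, where $y_\tau$ is the average defined above. Each is a Z-matrix with the same row sums as $A(P)$ and, apart from loops, the same graph. By Lemma~\ref{lem:reach}, it is a nonsingular M-matrix.

Lemma~\ref{lem:uniform} for matrices gives $y>0$ with $\hat A(P)y\ge\one$ for all $P$, and with equality for some $P$. The entries of $(m-1)\hat A(P)$ are integers of modulus at most $mC$, so Cramer's rule gives $y_i\le Y:=n!(mC)^n$. Also $y_i\ge1/C$. Set
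\[
\delta=1/(CY),\qquad\lambda=C^3Y,\qquad z=(\lambda y)^{[1/(m-1)]}.
\]
The inequality of arithmetic and geometric means, applied to the off-diagonal terms, yields
\[
A(P)z^{m-1}\ge\lambda\hat A(P)y\ge\lambda\one\ge\delta Dz^{[m-1]}\ge C\one\ge b(P).
\]
So \eqref{eq:margin} holds. Lemma~\ref{lem:sub} gives a subsolution $u_{(0)}\ge C^{-m^n}\one$. Hence we can compute an integer $K$, with polynomially many bits, such that $H\le K$ and $\|(m-1)\log u^*\|\le K-1$.

Now translate coordinates so that $x=(m-1)\log u$. Then $T$ can be evaluated without knowing $z$. Consider the convex function
\[
f(x)=\sum_ix_i+(n+1)K\theta(x),\qquad\theta(x)=\max\Bigl\{0,\max_i\,(T(x)-x)_i\Bigr\}.
\]
With $J^*$ as above, \eqref{eq:convex} gives $x+\theta(x)\one\ge T(x)\ge x^*+J^*(x-x^*)$. Since $(I-J^*)^{-1}$ is nonnegative with norm at most $K$, we get $x-x^*\ge-K\theta(x)\one$. Therefore
\[
f(x)-f(x^*)=\sum_i\bigl(x_i-x_i^*+K\theta(x)\bigr)+K\theta(x)\ge\|x-x^*\|.
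\]
At a rational point, $f$ can be evaluated to any accuracy in polynomial time, by factoring the largest term out of each sum of exponentials. A convex function with such an oracle can be minimized to within $\varepsilon$ over the cube $[-K,K]^n$ in time polynomial in $n$, $\log K$ and $\log(1/\varepsilon)$, when a minimizer lies at distance at least $\varepsilon$ from the boundary \cite[Theorem 4.3.13]{GLS}. The resulting point is within $\varepsilon$ of $x^*$.
\end{proof}

\section{Lower bounds}\label{sec:lower}

Both lower bounds have $m=3$ and use a standard representation of weighted geometric means.

Let $\xi_1,\xi_2,\xi_3$ be unknowns. Let $p_1,p_2,p_3$ be nonnegative integers with sum $2^k$, at least two of them nonzero. Label the leaves of a complete binary tree of depth $k$ by consecutive blocks of $p_j$ copies of $\xi_j$. Collapse each subtree carrying only one label into a leaf. At most two internal nodes remain on each level. Give each of them an unknown $w$ and the row
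\[
w^2-w'w''=0,
\]
where $w'$ and $w''$ are its children. For positive values, these at most $2k$ rows force the root to equal $\prod_j\xi_j^{p_j/2^k}$. Every node reaches some $\xi_j$, and the root reaches each $\xi_j$ with $p_j>0$. We call this a \emph{mean gadget}.

\subsection{Policy iteration is not strongly polynomial}

In a deterministic MDP, action $a$ at state $s$ earns $r(s,a)$ and leads to $f(s,a)$. With discount $\gamma$, a policy $\pi$ has a value $V^\pi$. Howard's algorithm switches each state to an action maximizing $r(s,a)+\gamma V^\pi(f(s,a))$, keeping the current action in case of a tie.

\begin{proposition}[{\cite[Theorem 1 and Section 2.1]{ZY}}]\label{prop:zy}
For infinitely many $\nu$, there is a deterministic MDP with $\nu$ states and at most two actions per state on which Howard's algorithm takes $\exp(\Omega(\nu))$ steps from a specified policy. Its rewards are integers in $[0,2\rho]$, for a positive integer $\rho=2^{O(\nu)}$, and its discount is $\gamma=1-1/q$ with $q=4^\nu\rho$.
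\end{proposition}

\begin{theorem}\label{thm:lower}
For infinitely many $n$, there is an equation \eqref{eq:bellman} of order three with the following properties. Each row has at most two actions, $b$ is positive and independent of $P$, each $A(P)$ has unit diagonal, and $A(P)\one^2\ge\frac12\one$. Starting from the solution for a specified policy and keeping the current action in ties, the exact variant takes $\exp(\Omega(\sqrt n))$ steps.
\end{theorem}

\begin{proof}
\emph{The construction.} Take the MDP of Proposition~\ref{prop:zy}, and let $k=\lceil\log_2q\rceil=O(\nu)$. Introduce an unknown $t$ with the row $t^2=1$. For each state $s$, introduce an unknown $u_s$ and a copy of the mean gadget with root $w_s$, inputs $(u_s,t,w_s)$ and weights $(q-1,1,2^k-q)$. This gadget forces $w_s=u_s^\gamma t^{1-\gamma}$. Action $a$ at state $s$ gives the row
\[
u_s^2-4^{r(s,a)}w_{f(s,a)}^2=0.
\]
The dimension is $n=O(\nu^2)$. Write the tensors as $A(\pi)=I-B(\pi)$ and the right hand side as $b^0$. Under every policy, every row reaches $t$.

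In logarithms, $(I-2B(\pi))u^2=b^0$ is a linear system. Its matrix is the identity minus a nonnegative matrix with row sums one, except for a zero row at $t$, which every row reaches. It is therefore solvable, and $I-2B(\pi)$ is a strong M-tensor by Lemma~\ref{lem:reach}. Lemma~\ref{lem:uniform} now gives $z>0$ with
\begin{equation}\label{eq:half}
B(\pi)z^2\le\tfrac12z^{[2]}\qquad\text{for all }\pi.
\end{equation}
In particular, each $A(\pi)$ is a strong M-tensor. The positive solution of $A(\pi)u^2=b^0$ has $u_s=2^{V^\pi(s)}$ and $w_s=2^{\gamma V^\pi(s)}$. So the two algorithms rank the actions identically.

\emph{Making $b$ positive.} Put $\varepsilon>0$ on the right hand side of every row other than that of $t$. By comparison and uniqueness, the solution for each $\pi$ decreases to the unperturbed one as $\varepsilon\downarrow0$. Hence all strict preferences between actions survive for small $\varepsilon$. We show that ties survive too.

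Suppose $a$ and $a'$ tie at $s$ under $\pi$. Consider the two reward sequences obtained by playing $a$ or $a'$ and then following $\pi$. Their difference $(g_j)$ satisfies $\sum_jg_j\gamma^j=0$ and $|g_j|\le2\rho$. If their eventual periods are $\ell$ and $\ell'$, then
\[
(1-\zeta^\ell)(1-\zeta^{\ell'})\sum_jg_j\zeta^j
\]
is a polynomial in $\zeta$ with integer coefficients of modulus at most $8\rho$. It vanishes at $(q-1)/q$, and $q>8\rho$. By the rational root theorem it is zero, so the two reward sequences coincide.

Call two states equivalent if they generate the same reward sequence under $\pi$. The equivalence classes form an MDP with one action per state. The argument above applies to it, so its perturbed tensor equation has a positive solution. This lifts to a positive solution of our perturbed equation for $\pi$. By uniqueness, equivalent states have equal values of $u_s$ and of $w_s$. Since $r(s,a)=r(s,a')$ and $f(s,a)$ is equivalent to $f(s,a')$, the tie persists.

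Thus the perturbed equation reproduces Howard's run. Finally, substitute $u_i=z_i\tilde u_i$ and divide row $i$ by $z_i^2$. This changes no greedy choice, and \eqref{eq:half} gives the stated dominance.
\end{proof}

\subsection{General strong M-tensors}

PosSLP asks whether the integer computed from $1$ by a given straight-line program with operations $+,-,\times$ is positive \cite{ABKM}. The sum of square roots problem reduces to it, and neither problem is known to be in P. The proof below encodes signed numbers by pairs of positive ones, in the manner of the reductions in \cite{EY,TV}.

\begin{theorem}\label{thm:posslp}
Consider equations $Au^2=b$ with rational data, where $A$ is a strong M-tensor, $b\ge0$, and a positive solution $u^*$ exists. Computing all $\log u_i^*$ to within $1/20$ is PosSLP-hard under polynomial time Turing reductions.
\end{theorem}

\begin{proof}
We first show how to estimate $\log|X|$, where $X\ne0$ is given by a straight-line program.

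\emph{Removing subtraction.} Represent each intermediate integer $X_g$ by a pair $c_g=2^{-e_g}$ and $a_g=c_gX_g$. The constant $1$ has $a=c=1/2$. For a product, multiply the pairs. For $X_g=X_f\pm X_h$, take
\[
a_g=(a_fc_h\pm a_hc_f)/2,\qquad c_g=c_fc_h/2.
\]
All these numbers lie in $[-1/2,1/2]$, and the integers $e_g$ can be computed in polynomial time. So $d=(2^{-e}X)^2\in(0,1/4]$, with $e$ known, is obtained from $1/2$ by negations, averages and products.

Next represent each such number $a$ by the pair $1\pm a$. Negation swaps the two members, averaging acts on each member, and
\[
1\pm aa'=\tfrac12\bigl((1+a)(1\pm a')+(1-a)(1\mp a')\bigr).
\]
Hence $1-d$ is the output of a polynomial size circuit of averages and products with constants $1/2$, $1$ and $3/2$. By inserting multiplications by $1$, we arrange its gates in levels $0,\ldots,K$ with the output on level $K$. A product takes its inputs from the preceding level, and an average takes them from its own level.

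\emph{The tensor.} Introduce an unknown $t$ and an unknown $u_g$ for each gate. For a gate on level $\ell$, put $p=2^{\ell-K}$ and use the row
\[
\begin{aligned}
u_g^2-u_fu_h&=0&&\text{for the product of $f$ and $h$},\\
u_g^2-\tfrac12u_g\bigl(W(u_f)+W(u_h)\bigr)&=0&&\text{for the average of $f$ and $h$},\\
u_g^2-c\,u_gW(t)&=0&&\text{for the constant $c$}.
\end{aligned}
\]
Here $W(\xi)=\xi^pu_g^{1-p}$ is the root of a mean gadget, or $\xi$ itself if $p=1$. If gate $g$ has value $v_g>0$, these rows are satisfied by $u_g=tv_g^{1/p}$, for any $t>0$. The output unknown then equals $t(1-d)$.

Add the row $t^2-t\,u_{\mathrm{out}}=1$. The system now has a positive solution with $t=d^{-1/2}=2^e/|X|$. Its tensor is a Z-tensor, and every row reaches $t$. So it is a strong M-tensor by Lemma~\ref{lem:reach}, and the positive solution is unique. One oracle call therefore gives $\log|X|$ to within $1/10$.

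\emph{Recovering the sign.} Replacing $X$ by $2X-1$, we may assume that $X$ is odd. From the estimate, find an integer $r\ge1$ with $|X|\le2^r\le3|X|$. The integers $X\pm2^r$ are odd, and repeated squaring gives them short programs. The ratio $|X+2^r|/|X-2^r|$ is at least $2$ if $X>0$ and at most $1/2$ if $X<0$. Two more calls distinguish these cases.
\end{proof}

\section{Application to optimal stochastic control}\label{sec:app}

On a grid of spacing $1/M$, the ``optimize then discretize'' scheme of \cite[Section 6]{AB} consists of $u_0^2=g_0^2$, $u_M^2=g_M^2$ and, for $0<i<M$,
\begin{equation}\label{eq:od}
\min_{\lambda\in\Lambda}\Bigl\{p_i(\lambda)u_i(u_i-u_{i-1})+q_i(\lambda)u_i(u_i-u_{i+1})+\eta_iu_i^2\Bigr\}=\frac{\beta_i^2}{2\alpha_i}.
\end{equation}
The coefficients $p_i,q_i\ge0$ come from an upwind discretization of a possibly degenerate elliptic operator. In \cite{AB}, the control set is replaced by a finite subset and $\beta$ is positive. We allow any compact $\Lambda$, with $p_i$ and $q_i$ continuous, $\alpha_i,g_0,g_M>0$ and $\eta_i,\beta_i\ge0$. A policy $(\lambda_i)$ has an edge $i\to i-1$ when $p_i(\lambda_i)>0$, and an edge $i\to i+1$ when $q_i(\lambda_i)>0$.

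\begin{corollary}
The scheme has exactly one positive solution if and only if both of the following hold:
\begin{enumerate}[label=(\roman*)]
\item Under every policy, every node reaches $\{0,M\}\cup\{i:\eta_i>0\}$.
\item Under some policy, every node reaches $\{0,M\}\cup\{i:\beta_i>0\}$.
\end{enumerate}
\end{corollary}

\begin{proof}
The row sums are $\eta_i$ in the interior and $1$ on the boundary. Apply Lemma~\ref{lem:reach} with $w=\one$, and then Theorem~\ref{thm:main}.
\end{proof}

Suppose further that $\alpha,\beta,\eta,g$ are bounded above and away from zero, and that $p_i,q_i=O(M^2)$. With $z=\one$, we can take $1/\delta=O(M^2)$, and $\kappa=O(M^2)$. By Corollary~\ref{cor:kappa}, the Newton variant attains relative accuracy $\varepsilon$ after $O(M^2\log M\log(M/\varepsilon))$ tridiagonal solves, regardless of the size of $\Lambda$.

\section{Summary}

Under (H1) and (H2), we characterized unique positive solvability of \eqref{eq:bellman} (Theorem~\ref{thm:main}) and, for strong M-tensors, described all nonnegative solutions (Theorem~\ref{thm:nonneg}). Greedy policy iteration is monotone and superlinearly convergent on this whole class (Theorem~\ref{thm:pi}). For a fixed dominance margin and positive $b$, its iteration count is weakly but not strongly polynomial (Corollary~\ref{cor:kappa} and Theorem~\ref{thm:lower}); we have not determined the exact dependence on $\kappa$. Weakly chained diagonal dominance is unnecessary for solvability. It does guarantee a polynomial time algorithm (Theorem~\ref{thm:poly}), which does not extend to all strong M-tensors unless PosSLP is in P (Theorem~\ref{thm:posslp}).

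\begin{thebibliography}{99}\small

\bibitem{AABG} M. Akian, X. Allamigeon, M. Boyet and S. Gaubert. A convex programming approach to solve posynomial systems. arXiv:2005.07124, 2020.

\bibitem{AG} M. Akian and S. Gaubert. Policy iteration for perfect information stochastic mean payoff games with bounded first return times is strongly polynomial. arXiv:1310.4953, 2013.

\bibitem{ABKM} E. Allender, P. B\"urgisser, J. Kjeldgaard-Pedersen and P. B. Miltersen. On the complexity of numerical analysis. \emph{SIAM J. Comput.} 38, 2009.

\bibitem{AB} P. Azimzadeh and E. Bayraktar. High order Bellman equations and weakly chained diagonally dominant tensors. \emph{SIAM J. Matrix Anal. Appl.} 40, 2019. arXiv:1803.08870.

\bibitem{BMZ} O. Bokanowski, S. Maroso and H. Zidani. Some convergence results for Howard's algorithm. \emph{SIAM J. Numer. Anal.} 47, 2009.

\bibitem{DQW} W. Ding, L. Qi and Y. Wei. M-tensors and nonsingular M-tensors. \emph{Linear Algebra Appl.} 439, 2013.

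\bibitem{DW} W. Ding and Y. Wei. Solving multi-linear systems with M-tensors. \emph{J. Sci. Comput.} 68, 2016.

\bibitem{ESY} K. Etessami, A. Stewart and M. Yannakakis. Polynomial time algorithms for branching Markov decision processes and probabilistic min(max) polynomial Bellman equations. arXiv:1202.4798, 2012.

\bibitem{EY} K. Etessami and M. Yannakakis. Recursive Markov chains, stochastic grammars, and monotone systems of nonlinear equations. \emph{J. ACM} 56, 2009.

\bibitem{FG1} S. Friedland and S. Gaubert. Spectral inequalities for nonnegative tensors and their tropical analogues. arXiv:1804.00204, 2018.

\bibitem{FG2} S. Friedland and S. Gaubert. Complexity of geometric programming in the Turing model and application to nonnegative tensors. arXiv:2301.10637, 2023.

\bibitem{GLS} M. Gr\"otschel, L. Lov\'asz and A. Schrijver. \emph{Geometric Algorithms and Combinatorial Optimization}. Springer, 1988.

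\bibitem{Guo} C.-H. Guo. Computing the extremal nonnegative solutions of the M-tensor equation with a nonnegative right side vector. arXiv:2210.15171, 2022.

\bibitem{HMZ} T. D. Hansen, P. B. Miltersen and U. Zwick. Strategy iteration is strongly polynomial for 2-player turn-based stochastic games with a constant discount factor. \emph{J. ACM} 60, 2013.

\bibitem{HQ} S. Hu and L. Qi. A necessary and sufficient condition for existence of a positive Perron vector. \emph{SIAM J. Matrix Anal. Appl.} 37, 2016.

\bibitem{LXG} D.-H. Li, J.-F. Xu and H.-B. Guan. Newton's method for M-tensor equations. arXiv:2101.11140, 2021.

\bibitem{Lins} B. Lins. A unified approach to nonlinear Perron--Frobenius theory. arXiv:2111.01219, 2021.

\bibitem{PB} M. L. Puterman and S. L. Brumelle. On the convergence of policy iteration in stationary dynamic programming. \emph{Math. Oper. Res.} 4, 1979.

\bibitem{Sch} B. Scherrer. Improved and generalized upper bounds on the complexity of policy iteration. \emph{Math. Oper. Res.} 41, 2016.

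\bibitem{TV} S. P. Tarasov and M. N. Vyalyi. Semidefinite programming and arithmetic circuit evaluation. \emph{Discrete Appl. Math.} 156, 2008.

\bibitem{Ye} Y. Ye. The simplex and policy-iteration methods are strongly polynomial for the Markov decision problem with a fixed discount rate. \emph{Math. Oper. Res.} 36, 2011.

\bibitem{ZY} H. Zhong and Y. Ye. Policy iteration is not polynomial for deterministic Markov decision processes: the price of algorithmic anarchy. arXiv:2609.40147, 2026.

\end{thebibliography}

\end{document}
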